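\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{Exact Line Shape of the Resonance Magnetoresistance\\ in Coupled Quantum Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the ladder equations for the lateral conductivity of two coupled
quantum wells in an in--plane magnetic field. The tunneling strength, the level
detuning, the elastic cross sections and the interwell correlations of the
disorder are all arbitrary. The two principal conductivities obey an exact
anisotropy law, which gives the interwell dephasing rate without a model of the
scatterers. For independent disorder with forward peaked cross sections, the
known line shape of Berk {\em et al.} turns out to be a sharp lower bound. We
find the sharp upper bound in closed form. It is approached for smooth disorder
and strong coupling, where the resonance with the current along the field
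levels off at $8/\pi^2$ of its height and decays only at a second,
parametrically larger field.
\end{abstract}

\narrowtext

Two quantum wells (QWs) with unequal mobilities conduct better apart than
together. Without tunneling, most of the lateral current flows in the cleaner
well. With tunneling, every electron also meets the impurities of the dirtier
one. Aligning the levels of the wells therefore produces a peak, the resistance
resonance (RR) \cite{Palevski,Vasko93,Berk94}. An in--plane magnetic field
shifts the two Fermi circles against each other \cite{Eisen,Boeb} and quenches
the peak \cite{Ohno,Berk95}.

Berk {\em et al.} \cite{Berk95} gave a formula for this quenching, in which the
disorder enters through the single particle and transport times only. They used
it to measure scattering rates (see also Ref.\ \cite{Berk96}). The formula
fitted their data with the current perpendicular to the field, but with the
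current parallel to the field it did so only in weak fields. The theory was
taken further by Vasko and Raichev \cite{VR}, in part by means of the Boltzmann
equation. Kolorenc {\em et al.} \cite{Kolorenc} treated short range scatterers
numerically, including the charge transfer between the wells. We are not aware
of a closed solution that holds both for a general cross section and for a
general ratio of the tunneling gap to the level width \cite{note}. This paper
gives one. Its conclusions are as follows.
\newline (i) The conductivity is an explicit continued fraction in the
relaxation times of {\em all} angular harmonics. The formula of Ref.\
\cite{Berk95} is exact for isotropic scattering and in the limit of weak
tunneling. At finite tunneling it is not exact once the transport times exceed
the single particle ones.
\newline (ii) The two orientations are tied by an identity that holds for any
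cross section, any detuning and any interwell correlation of the disorder.
\newline (iii) At resonance the line shape lies between two universal curves,
and neither can be improved. For the perpendicular orientation they differ by
less than $1/12$ of the peak height. For the parallel one the difference reaches
$8/\pi^2\approx 0.81$ of it.
\newline (iv) For remote donors the parallel line shape has a plateau and a
second characteristic field. The ratio of the parallel and perpendicular widths,
a fixed number in Ref.\ \cite{Berk95}, can be arbitrarily large.

We use the Hamiltonian of Refs.\ \cite{Berk94,Berk95}, written in the basis of
the isolated wells ($\hbar=1$):
\begin{equation}
\hat H=\left(\begin{array}{cc}
\frac{({\bf p}-e{\bf A}_1/c)^2}{2m^*}+\frac{\delta}{2}+U_1({\bf r}) & \Delta/2\\
\Delta/2 & \frac{({\bf p}-e{\bf A}_2/c)^2}{2m^*}-\frac{\delta}{2}+U_2({\bf r})
\end{array}\right).
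\label{ham}
\end{equation}
Here $\Delta\neq0$ is the tunneling gap, $\delta$ is the detuning, and
${\bf A}_{1,2}=(\mp Hb/2,0)$ for wells a distance $b$ apart in a field
${\bf H}\parallel y$. At the angle $\theta$ from the $x$ axis, the states of the
two wells on the Fermi circle differ in energy by
\begin{equation}
h(\theta)=\delta+\Omega\cos\theta,\qquad \Omega=v_F\,eHb/c .
\end{equation}
The disorder is statistically isotropic. Let $w_{ij}(\theta)$ be $m^*$ times the
Fourier transform of the correlator of $U_i$ and $U_j$, taken at
$q=2k_F|\sin(\theta/2)|$. These functions are real and even, and
$w_{12}^2\le w_{11}w_{22}$. With $\langle\ldots\rangle$ denoting the angular
average, we define
\begin{eqnarray}
&&\frac{1}{\tau_i}=\langle w_{ii}\rangle,\qquad
\frac{1}{\tau}=\frac{1}{2\tau_1}+\frac{1}{2\tau_2},\qquad
\frac{1}{\tau_{i,m}}=\langle w_{ii}(1-\cos m\theta)\rangle,\nonumber\\
&&t_m=\frac{\tau_{1,m}+\tau_{2,m}}{2}\quad(m\ge1),\qquad
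\gamma_m=\frac{1}{\tau}-\langle w_{12}\cos m\theta\rangle\quad(m\ge0).
\label{rates}
\end{eqnarray}
The transport times are $\tau_i^{tr}=\tau_{i,1}$, and we assume
$\tau_1^{tr}\neq\tau_2^{tr}$. Then
$\gamma_m\ge\frac12\langle(\sqrt{w_{11}}-\sqrt{w_{22}})^2\rangle>0$. By the
Riemann--Lebesgue lemma $t_m\to t_\infty=(\tau_1+\tau_2)/2$ at large $m$. The
dephasing rate $\gamma_0=\frac12\langle w_{11}+w_{22}-2w_{12}\rangle$ is set by
the difference potential $U_1-U_2$. For {\em independent} disorder, $w_{12}=0$,
all $\gamma_m$ equal $1/\tau$.

We work in the Born and ladder approximations and to leading order in
$1/\epsilon_F$. The energies $\Delta$, $|\delta|$, $\Omega$ and $1/\tau$ are
small compared with $\epsilon_F$ and with $v_F/d$, where $d$ is the range of the
disorder. Their ratios to one another are arbitrary. Inelastic scattering and
interactions are left out. No further approximation is made.

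A simple picture shows why two scattering times per well are not enough. In a
strong field, at $\delta=0$, electrons tunnel only near the crossing points
$\theta=\pm\pi/2$ of the Fermi circles. Tunneling tends to equalize the
occupations of the wells there. A current along the field has its largest
weight at just these points. If the scattering is isotropic, the rest of the
circle is hardly affected. If it is through small angles, the electrons diffuse
along the circle, and the crossing points act as boundary conditions on the
whole distribution. The difference of the occupations is then proportional to
$\sin\theta-2\theta/\pi$ on $|\theta|<\pi/2$, instead of $\sin\theta$. The
subtracted term has overlap $8/\pi^2$ with $\sin\theta$, whatever the field.
This picture is only a guide, and the derivation below does not use it.

We now state the results. Let $n$ be the density per well and
$\sigma_{off}=(ne^2/m^*)(\tau_1^{tr}+\tau_2^{tr})$. For the current parallel or
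perpendicular to the field,
\begin{equation}
\sigma_{\parallel,\perp}=\sigma_{off}-CF_{\parallel,\perp},\qquad
C=\frac{ne^2}{2m^*}\,\Delta^2(\tau_1^{tr}-\tau_2^{tr})^2 .
\label{sigma}
\end{equation}
The function $F_\parallel=(S_1^{-1})_{22}$ is given by the convergent $2\times2$
continued fraction
\begin{equation}
S_m=A_m+\frac{\Omega^2}{4}\,\frac{S_{m+1}^{T}}{\det S_{m+1}},\qquad
A_m=\left(\begin{array}{cc}\gamma_m&\delta\\
-\delta&\gamma_m+\Delta^2t_m\end{array}\right).
\label{matrix}
\end{equation}
The other orientation follows from the {\em anisotropy law}
\begin{equation}
\frac{1}{\sigma_{off}-\sigma_\perp}-\frac{1}{\sigma_{off}-\sigma_\parallel}
=\frac{\Omega^2}{2C\gamma_0}.
\label{law}
\end{equation}
Its right side is exactly quadratic in $H$. It contains neither $\delta$ nor any
of the higher harmonics.

The remaining results concern the case of Ref.\ \cite{Berk95}, namely $\delta=0$
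and independent disorder. Put
\begin{equation}
\kappa=\Delta^2\tau t_1,\qquad
x=\frac{\Omega\tau}{\sqrt{1+\kappa}}=\frac{H}{H_c},\qquad
a_m=\frac{1+\Delta^2\tau t_m}{1+\kappa},\qquad \eta=\lim_{m\to\infty}a_m .
\label{defs}
\end{equation}
The field $H_c$ is the characteristic field of that paper. The normalized line
shapes $f=F(H)/F(0)$ are
\begin{equation}
f_\parallel=Q_1,\qquad
\frac{1}{Q_m}=a_m+\frac{1}{4/x^2+Q_{m+2}}\quad(m=1,3,5,\ldots),\qquad
\frac{1}{f_\perp}=\frac{1}{f_\parallel}+\frac{x^2}{2}.
\label{ladder}
\end{equation}
Setting all $a_m=1$ gives the result of Ref.\ \cite{Berk95},
\begin{equation}
f^0_\parallel=\frac{2}{1+\sqrt{1+x^2}},\qquad
f^0_\perp=\frac{f^0_\parallel}{\sqrt{1+x^2}} .
\label{old}
\end{equation}
In general one has instead the sharp bounds
\begin{equation}
f^0_\parallel(x)\le f_\parallel(x)\le f_*(x)=
8\left[\frac{\Gamma\left(\frac{\xi+3}{4}\right)}
{\Gamma\left(\frac{\xi+1}{4}\right)}\right]^4-\frac{2}{x^2},\qquad
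\xi=\sqrt{1+\frac{4}{x^2}} .
\label{bounds}
\end{equation}
The upper bound holds for all cross sections. The lower one holds whenever they
are forward peaked, by which we mean that each $w_{ii}$ is nonincreasing on
$[0,\pi]$. In that case also
\begin{equation}
0\le f_\perp-f^0_\perp<1/12 .
\label{twelfth}
\end{equation}
The curve $f_*$ falls from $1$ at $x=0$ to $8/\pi^2$, not to zero, at
$x=\infty$. For any fixed cross section, however,
\begin{equation}
f_\parallel\simeq\frac{2}{\sqrt\eta\;x}\qquad(x\to\infty),
\label{tail}
\end{equation}
which is $\eta^{-1/2}$ times the tail of Eq.\ (\ref{old}).

To see how these two behaviors join, consider remote donors. We describe them by
the standard model \cite{VAG}
$\langle w_{ii}\cos m\theta\rangle=\tau_i^{-1}/(1+\theta_i^2m^2)$. This is the
periodic version of a forward peak $\propto\exp(-|\theta|/\theta_i)$, and the
widths $\theta_i$ may differ. It gives
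$\tau_{i,m}=\tau_i+(\tau_i^{tr}-\tau_i)/m^2$, and hence
\begin{equation}
a_m=\eta+\frac{1-\eta}{m^2},\qquad
\eta=\frac{1+\Delta^2\tau(\tau_1+\tau_2)/2}
{1+\Delta^2\tau(\tau_1^{tr}+\tau_2^{tr})/2}.
\label{donors}
\end{equation}
The exact line shape thus involves only the times $\tau_i$ and $\tau_i^{tr}$. It
equals $f_\parallel^0$ at $\eta=1$ and tends to $f_*$ as $\eta\to0$. In strong
fields
\begin{equation}
\frac{1}{f_\parallel}=\frac{\sqrt\eta}{2}\,x+\frac{\eta}{2}
+(1-\eta)\frac{\pi^2}{8}+o(1)\qquad(x\to\infty),
\label{uniform}
\end{equation}
where the remainder is small {\em uniformly} in $0<\eta\le1$. For $\eta\ll1$ and
$H\gg H_c$ this means
\begin{equation}
f_\parallel\simeq\frac{8/\pi^2}{1+H/H_*},\qquad
H_*=\frac{\pi^2}{4\sqrt\eta}\,H_c .
\label{second}
\end{equation}
The half width of $f_\parallel$ is then $(4-\pi^2/4)H_c/\sqrt\eta$, in place of
the value $2\sqrt2\,H_c$ given by Eq.\ (\ref{old}). The half width of $f_\perp$
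stays between $1.19H_c$ and $\sqrt2\,H_c$.

We turn to the derivation, starting from the Kubo formula. Let $\epsilon$ be the
kinetic energy counted from the Fermi level,
$\hat M=(\Delta\hat\sigma_x+h\hat\sigma_z)/2$ and
$\hat\tau={\rm diag}(\tau_1,\tau_2)$. The averaged Green functions are
$\hat G^{R,A}=(-\epsilon-\hat M\pm i\hat\tau^{-1}/2)^{-1}$. The poles of each lie
on one side of the real $\epsilon$ axis, so the symmetric integral is
$\int d\epsilon\,\hat G^{R,A}=\mp i\pi\hat1$. Being diagonal, it reproduces the
assumed self--energy even when $w_{12}\ne0$.

Put $u=\sqrt2\sin\theta$ for the parallel orientation and $u=\sqrt2\cos\theta$
for the perpendicular one. The ladder sum reads
\begin{equation}
\sigma=\frac{ne^2}{m^*}\langle u\,{\rm Tr}\,\hat\varphi\rangle,\qquad
\hat\varphi=\int\frac{d\epsilon}{2\pi}\,\hat G^R\hat\Lambda\hat G^A,\qquad
\Lambda_{ij}(\theta)=u\,\hat1_{ij}+
\langle w_{ij}(\theta-\theta')\varphi_{ij}(\theta')\rangle_{\theta'} .
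\label{kubo}
\end{equation}
The product $\hat\Psi=\hat G^R\hat\Lambda\hat G^A$ satisfies
$(\hat G^R)^{-1}\hat\Psi-\hat\Psi(\hat G^A)^{-1}
=\hat\Lambda\hat G^A-\hat G^R\hat\Lambda$. Integrating over $\epsilon$ gives
$i[\hat M,\hat\varphi]+\frac12\{\hat\tau^{-1},\hat\varphi\}=\hat\Lambda$. With
$\varphi_{ii}=N_i$ and $\varphi_{21}=\varphi_{12}^*=X+iY$, the components of
this equation are
\begin{eqnarray}
&&L_1N_1=u+\Delta Y,\qquad L_2N_2=u-\Delta Y,\nonumber\\
&&\hat\gamma X=-hY,\qquad \hat\gamma Y=hX-\Delta(N_1-N_2)/2 .
\label{kinetic}
\end{eqnarray}
The operators $L_i$ and $\hat\gamma$ multiply the $m$th harmonic by
$1/\tau_{i,m}$ and $\gamma_m$, respectively.

Since $L_i$ annihilates constants, the first line requires $\langle Y\rangle=0$.
This says that no net current flows between the wells. Let $\hat t$ be the
operator with eigenvalues $t_m$. The first line then gives
$N_1-N_2=(\tau_1^{tr}-\tau_2^{tr})u+2\Delta\hat tY+{\rm const}$. Eliminating
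$X$, we find
\begin{equation}
KY=-\frac{\Delta}{2}(\tau_1^{tr}-\tau_2^{tr})u,\qquad
K=\hat\gamma+\Delta^2\hat t+h\hat\gamma^{-1}h ,
\end{equation}
where $K$ is projected onto functions of zero mean. It is bounded and positive
definite. The first line also gives
$\langle u(N_1+N_2)\rangle=\tau_1^{tr}+\tau_2^{tr}
+\Delta(\tau_1^{tr}-\tau_2^{tr})\langle uY\rangle$. This proves Eq.\
(\ref{sigma}), with $F=\langle uK^{-1}u\rangle$. By the Schwarz inequality,
\begin{equation}
1/F=\min\{\langle YKY\rangle:\ \langle uY\rangle=1,\ \langle Y\rangle=0\}.
\label{var}
\end{equation}

The anisotropy law follows by comparing the two orientations in Eq.\
(\ref{var}). As $K$ commutes with $\theta\to-\theta$, the minimizer is
$Y=\sqrt2\sum_{m\ge1}Y_m\sin m\theta$ in the parallel case, and the same series
with cosines in the perpendicular case. In both cases $Y_1=1$. For the sine
series, with $Y_0=0$,
\begin{equation}
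\langle YKY\rangle=\sum_{m\ge1}\left\{(\gamma_m+\Delta^2t_m)Y_m^2+
\frac{1}{\gamma_m}\left[\delta\,Y_m+\frac{\Omega}{2}(Y_{m-1}+Y_{m+1})\right]^2
\right\}.
\label{form}
\end{equation}
For the cosine series $Y_0=0$ holds too, because $\langle Y\rangle=0$. All the
terms of Eq.\ (\ref{form}) are therefore the same. The only difference is that
$hY$ now has a nonzero mean, $\Omega Y_1/\sqrt2$, which adds
$\Omega^2Y_1^2/2\gamma_0$. The constraint fixes this term. Hence
$1/F_\perp=1/F_\parallel+\Omega^2/2\gamma_0$, which is Eq.\ (\ref{law}).

To obtain Eq.\ (\ref{matrix}), we solve $KY=\sqrt2\sin\theta$ as a chain of
harmonics. Such chains are familiar from the nonlocal conductivity of a single
layer \cite{NL,HDS}, and we borrow the continued fraction method from there.
Let $X=-\hat\gamma^{-1}hY$, let $V_m=(X_m,Y_m)^T$ be the sine coefficients, and
let $J(X,Y)^T=(Y,-X)^T$. Then $A_mV_m+(\Omega/2)J(V_{m-1}+V_{m+1})$ equals
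$(0,1)^T$ for $m=1$ and vanishes for $m>1$, with $V_0=0$. We cut the chain at
some $m$ and eliminate the $V_m$ from the top down. This gives
$S_m=A_m-(\Omega^2/4)JS_{m+1}^{-1}J$ and $F_\parallel=Y_1=(S_1^{-1})_{22}$. For
any invertible $2\times2$ matrix $JS^{-1}J=-S^T/\det S$, which yields Eq.\
(\ref{matrix}). The matrix of the chain is bounded, and its symmetric part is at
least $\inf_m\gamma_m>0$. So all the $S_m$ are invertible, and the error of the
cut solution is at most a constant times the norm of the omitted tail of $V$.
The fraction therefore converges.

From here on $\delta=0$ and $\gamma_m=1/\tau$. The even $Y_m$ decouple in Eq.\
(\ref{form}) and vanish at the minimum. Put $y_k=(-1)^kY_{2k+1}$ and divide by
$1/F(0)=(1+\kappa)/\tau$. This gives
\begin{equation}
\frac{1}{f_\parallel}=\inf_{y_0=1}\ \sum_{k\ge0}
\left[a_{2k+1}\,y_k^2+\frac{x^2}{4}(y_k-y_{k+1})^2\right],
\label{chain}
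\end{equation}
where it suffices to take sequences with finitely many nonzero terms.
Minimizing over one $y_k$ at a time, from the far end, gives the recursion
(\ref{ladder}). The last relation in Eq.\ (\ref{ladder}) is Eq.\ (\ref{law}).

We shall need to know that the termination of this recursion is immaterial. By
the Seidel--Stern theorem \cite{Wall}, a fraction $k_1+1/(k_2+1/(k_3+\ldots))$
with $k_j>0$ converges if $\sum k_j=\infty$. Here every second element equals
$4/x^2$, so the theorem applies to any positive $a_m$. A nonnegative terminal
value of $Q$ gives a result between two consecutive approximants, and so leads
to the same limit. For constant $a_m=a$ the minimizer is $y_k=r^k$ with $0<r<1$,
and the minimum is the fixed point of the recursion,
\begin{equation}
E_a(x)=\frac12\left(a+\sqrt{a^2+ax^2}\right).
\end{equation}
The case $a=1$ is Eq.\ (\ref{old}).

Equation (\ref{chain}) shows that $f_\parallel$ is nonincreasing in $x$ and in
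every $a_m$. To bound it we need only bound the $a_m$. The inequality
$1-\cos m\theta\le m^2(1-\cos\theta)$ gives $t_m\ge t_1/m^2$, and so
$a_m\ge1/m^2$ for all cross sections. A forward peaked $w_{ii}$ is a positive
superposition of steps, each equal to one on $|\theta|<\alpha\le\pi$. Such a
step contributes $(\sin\alpha-m^{-1}\sin m\alpha)/\pi\ge0$ to
$1/\tau_{i,m}-1/\tau_{i,1}$. Thus $a_m\le1$ in this case. This proves the bounds
(\ref{bounds}), with $f_*$ defined for now by Eq.\ (\ref{chain}) at $a_m=1/m^2$.

The lower bound is attained for isotropic scattering. It is also approached as
$\kappa\to0$, since $1/(1+\kappa)\le a_m\le1$. The upper bound is approached
whenever $a_m\to1/m^2$ for each $m$, as one sees by inserting in Eq.\
(\ref{chain}) a finite sequence that nearly minimizes it for $a_m=1/m^2$. This
covers any small angle scattering that reduces to angular diffusion,
$t_m/t_1\to1/m^2$, when $\kappa\to\infty$. In particular it covers Eq.\
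(\ref{donors}) as $\eta\to0$.

For Eq.\ (\ref{twelfth}), put $s=\sqrt{1+x^2}$. From
$f_\parallel^0\le f_\parallel\le1$ and Eq.\ (\ref{ladder}) we have
$f_\perp^0\le f_\perp\le2/(1+s^2)$. This gives the quoted limits on the half
width, and also
\begin{equation}
f_\perp-f_\perp^0\le\frac{2(s-1)}{s+s^2+s^3+s^4}.
\end{equation}
The denominator is convex and lies above its tangent at $s=3/2$. That tangent is
$\frac{97}{4}(s-1)+\frac{1}{16}$, which exceeds $24(s-1)$ for $s\ge1$.

We next evaluate $f_*$. Its continued fraction is equivalent to one recorded by
Ramanujan \cite{Berndt}. For completeness we give a proof, based on Brouncker's
device of a functional equation \cite{Khrushchev}. Let a prime denote the
replacement $\xi\to\xi+2$, and put $\zeta=\xi+1$. The element $4/x^2$ is then
$p=\zeta^2-2\zeta$, and $p'=\zeta^2+2\zeta$. The recursion reads
$Q_m=m^2P/(m^2+P)$ with $P=p+Q_{m+2}$, and likewise for $Q_m'$. Define
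\begin{equation}
D_m=\left(Q_m+\zeta^2/2-m\zeta\right)\left(Q_m'+\zeta^2/2+m\zeta\right)
-\zeta^4/4 .
\end{equation}
Substituting the recursion, we obtain
\begin{eqnarray}
(m^2+P)(m^2+P')D_m&=&m^4\left[\left(P-\zeta^2/2-m\zeta\right)
\left(P'-\zeta^2/2+m\zeta\right)-\zeta^4/4\right]\nonumber\\
&=&m^4D_{m+2}.
\end{eqnarray}
We terminate the two fractions at an odd $M$ with the nonnegative values
$Q_M'=0$ and $Q_M=2M^2\zeta/(\zeta+2M)$. These give $D_M=0$, and hence $D_1=0$.
Letting $M\to\infty$, we find that $B(\xi)=2f_*+\xi^2-1$ satisfies
\begin{equation}
B(\xi)B(\xi+2)=(\xi+1)^4\qquad(\xi>1).
\end{equation}
The function $B_0=16\,\Gamma^4(\frac{\xi+3}{4})/\Gamma^4(\frac{\xi+1}{4})$
satisfies the same equation, so $B/B_0$ has period $4$. At large $\xi$ both
functions behave as $\xi^2$, the first because $0\le f_*\le1$ and the second by
Stirling's formula. Hence $B=B_0$, which is the expression in Eq.\
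(\ref{bounds}). Letting $\xi\to1$ gives $f_*(\infty)=8/\Gamma^4(1/2)=8/\pi^2$.

It remains to treat strong fields. In Eq.\ (\ref{chain}) we may assume
$0\le y_k\le1$, since clipping a sequence to this interval increases no term.
Changing finitely many $a_m$ therefore changes $1/f_\parallel$ by an amount
bounded independently of $x$. For each small $\varepsilon>0$, all but finitely
many $a_m$ lie within $\varepsilon$ of $\eta$. Thus
$E_{\eta-\varepsilon}-{\rm const}\le1/f_\parallel\le
E_{\eta+\varepsilon}+{\rm const}$, and Eq.\ (\ref{tail}) follows.

For the model (\ref{donors}) and any splitting $x^2=x_1^2+x_2^2$, we have
\begin{equation}
E_\eta(x_1)+\frac{1-\eta}{f_*(x_2)}\le\frac{1}{f_\parallel(x)}
\le E_\eta(x)+(1-\eta)\frac{\pi^2}{8}.
\label{sandwich}
\end{equation}
The right inequality comes from the trial sequence $r^k$ belonging to $E_\eta$,
together with $\sum_{m\ {\rm odd}}m^{-2}=\pi^2/8$. For the left one, we use
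$x^2\ge x_1^2+(1-\eta)x_2^2$ and minimize the two parts of Eq.\ (\ref{chain})
separately. Now choose $x_2=x^{1/4}$, so that $x-x_1\le x^{-1/2}$ and
$1/f_*(x_2)\to\pi^2/8$. Since
$0\le E_\eta(x)-(\eta+\sqrt\eta\,x)/2\le1/(4x)$, the two sides of Eq.\
(\ref{sandwich}) merge uniformly in $\eta$. This proves Eq.\ (\ref{uniform}) and
completes the derivation.

The parallel line shape also determines the coefficients that produce it. Indeed,
Eq.\ (\ref{ladder}) can be read upward from $Q_1=f_\parallel$:
\begin{equation}
a_m=\frac{1}{Q_m(x=0)},\qquad
Q_{m+2}=\left(\frac{1}{Q_m}-a_m\right)^{-1}-\frac{4}{x^2}.
\end{equation}
This yields every odd $a_m$, and thus $t_3,t_5,\ldots$ when $\Delta$, $\tau$ and
$t_1$ are known. The first new coefficient appears in
\begin{equation}
f_\parallel=1-\frac{x^2}{4}+\left(1+\frac{1}{a_3}\right)\frac{x^4}{16}+O(x^6).
\label{weak}
\end{equation}
It follows that Eq.\ (\ref{old}) holds at all fields if and only if $t_m=t_1$
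for all odd $m$. This requires $\tau_1^{tr}+\tau_2^{tr}=\tau_1+\tau_2$, as
claimed in (i).

These results bear on the measurements of Ref.\ \cite{Berk95}. According to Eq.\
(\ref{sigma}),
\begin{equation}
1-\frac{\sigma(0)}{\sigma_{off}}=
\left(\frac{\tau_1^{tr}-\tau_2^{tr}}{\tau_1^{tr}+\tau_2^{tr}}\right)^2
\frac{\kappa}{1+\kappa}.
\end{equation}
The reported resistances, 65 ohm on resonance and 32 ohm off it, imply
$\kappa>1$. The sample was therefore not in the weak tunneling limit. If the
reported ratio $\tau^{tr}/\tau\approx3.2$ applies to each well, then
$0.31<\eta<0.66$, and the parallel tail exceeds that of Eq.\ (\ref{old}) by a
factor of about 1.2 to 1.8.

The pattern of the published fits is the one expected from Eqs.\ (\ref{bounds}),
(\ref{twelfth}) and (\ref{weak}). The perpendicular fit is good, while the
parallel fit holds in weak fields and lies below the measured resistance in
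strong ones. We have not refitted the data, and our correction cannot be the
whole explanation. The experiment also showed a positive magnetoresistance,
which Eq.\ (\ref{chain}) excludes. Its origin must lie outside the model, for
instance in the stray normal field suggested in Ref.\ \cite{Berk95}. A developed
plateau requires cleaner samples, with $\kappa\gg1$ and $t_1\gg t_\infty$. To
follow its decay within the present theory, $\Omega$ at $H_*$ must remain small
compared with $\epsilon_F$ and $v_F/d$.

In conclusion, the two orientations of the current carry different information.
Their combination (\ref{law}) should be a straight line against $H^2$, with the
same slope at every detuning. The slope gives the dephasing rate without any
assumption about the cross section, and this rate equals $1/\tau$ for
independent disorder. The parallel curve records how electrons move around the
Fermi circle, and can be far wider than the accepted formula allows. We have
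established these statements for elastic scattering. Electron--electron
collisions also mix different energies, and the corresponding extension of Eq.\
(\ref{law}) is not treated here.

\begin{references}
\bibitem{note} The full texts of Refs.\ \cite{VR} were not available to us, so
we cannot exclude that limiting cases of our formulas appear there. We claim no
novelty for the kinetic equations (\ref{kinetic}) themselves.
\end{references}

\end{document}
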